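\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{Fair Public Decision Making with Arbitrary Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In public decision making, $n$ players must jointly settle several issues. Known guarantees restrict how a player's view of one issue may depend on the others. We show that proportional fairness, for individuals and for groups, can be guaranteed with no assumption on preferences. Suppose a coalition $S$ is handed each issue independently with probability $\delta$. We prove that some Pareto optimal outcome has the following property for all $S$ and $\delta$: the probability that $S$ can force an outcome that all its members strictly prefer is at most $4.911\,\delta n/|S|$, and at most $\delta n$ if $S$ is a single player. We then show that the best constant for coalitions equals the asymptotic constant for undominated committees in ranked voting. Thus arbitrary dependence among issues costs nothing beyond what is already lost in electing a committee. The bounds extend unchanged to any matroid constraint, and under $q$ matroid constraints the best factor is $\Theta(q)$.
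\end{abstract}

\section{Introduction}

Since Steinhaus~\cite{Ste48}, a basic demand in fair division has been that each of $n$ players receive a $1/n$ share. Conitzer, Freeman, and Shah~\cite{CFS17} carried this demand from private goods to \emph{public decisions}, where one alternative is chosen for each of several issues and everyone lives with the result. Fain, Munagala, and Shah~\cite{FMS18} extended it to groups through the \emph{core}. Both papers assume that a player adds up her utilities across issues.

Issues are often not separable in this way. Suppose a town must locate a school, route a bus line, and zone a neighborhood. One resident wants the school on the east side, but only if the bus goes there. Another welcomes either the school or new housing on her street, but not both. Such dependencies are the subject of voting in combinatorial domains~\cite{LX16}, and Conitzer et al.\ name them as a direction for future work. Can anything like a proportional share be guaranteed in their presence?

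The usual definitions say no. Even with two players, one cannot guarantee each a positive fraction of her best utility, or of her maximin share (Example~\ref{ex:grid}). We therefore measure a share in \emph{control} rather than in utility. A group that makes up a fraction of the population may ask what it could achieve by deciding a comparable fraction of the issues, drawn at random. It has a complaint if, with substantial probability, it could make all its members better off whatever happens on the other issues. This test needs only ordinal preferences. For one player and private goods, it is the idea behind the quantile shares of Babichenko et al.~\cite{BFHN24}. We show that a single outcome can answer all such complaints, up to a constant factor, for every profile of preferences.

\subsection{Our Results}

Let $P_\delta(S,c)$ be the probability that coalition $S$, given each issue independently with probability $\delta$, can force an outcome that all its members strictly prefer to $c$. We call $c$ \emph{quantile proportional} if $P_\delta(\{i\},c)\le \delta n$ for all $i$ and $\delta$. We say that $c$ is in the \emph{$\gamma$-quantile core} if $P_\delta(S,c)\le\gamma\,\delta n/|S|$ for all $S$ and $\delta$.

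Our main result (Theorem~\ref{thm:main}) is that some Pareto optimal outcome is both quantile proportional and in the $4.911$-quantile core. To our knowledge, this is the first group fairness guarantee for public decisions with unrestricted preferences. It covers, in particular, private goods with complementarities and arbitrary externalities.

Next, we identify the best factor (Theorem~\ref{thm:optimal}). Let $\alpha_k$ be the least $\alpha$ such that every ranked election has $k$ candidates with no outsider preferred to all of them by more than an $\alpha$ fraction of the voters. We prove that $k\alpha_k$ converges, and that its limit $\gamma^*$ is exactly the threshold for the quantile core to be always nonempty. The numerical value of $\gamma^*$ is an open problem in voting theory, and $4.911$ is the best upper bound known to us. We do not improve that bound. We show that it, and any improvement of it, holds for all public decisions.

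Finally, we let feasibility constraints tie the decisions together (Theorem~\ref{thm:constraints}). Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccc}
& Single players & Coalitions & Lower bound for coalitions\\\hline
Public decisions (Th.~\ref{thm:main}, \ref{thm:optimal}) & $1$ & $4.911$ & $\gamma^*\ge 2$, attained as an infimum\\
One matroid (Th.~\ref{thm:constraints}) & $1$ & $4.911$ & $\gamma^*$\\
$q\ge2$ matroids (Th.~\ref{thm:constraints}) & $4q/3$ & $6.55\,q$ & $q/2$
\end{tabular}
\caption{Factors multiplying $\delta n/|S|$. In each row, the two upper bounds hold simultaneously and together with Pareto optimality, for arbitrary preferences.}
\label{tab}
\end{table}

\subsection{Related Work}

The core of public goods is well studied under structured utilities. Fain et al.~\cite{FMS18} approximate it for additive utilities under matroid, matching, and packing constraints. Becker et al.~\cite{BGP26} prove that it is nonempty in approval-based committee elections, and Skowron~\cite{Sko26} obtains the core up to one project for additive participatory budgeting. Mavrov et al.~\cite{MMS23} and Anagnostides et al.~\cite{ABL26} give constant approximations for self-bounding and subadditive utilities. Mavrov et al.\ also show that the loss in utility grows without bound as this structure is relaxed. Proportionality with interdependent issues has been studied for restricted ballots and agendas~\cite{BMPP23,CGN24}.

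Two lines of work allow general preferences, and they are the closest to ours. The first concerns individuals and private goods. Babichenko et al.~\cite{BFHN24} prove that a constant quantile of a random bundle can be guaranteed under monotone valuations, assuming a rainbow version of the Erd\H{o}s matching conjecture. Jain et al.~\cite{JMR26} obtain an unconditional result by thinning the random bundle by a constant factor. Our individual guarantee is in this spirit. Our focus is on coalitions, which these papers do not treat.

The second concerns groups that share a single budget. Jiang et al.~\cite{JMW20} construct approximately stable committees for monotone preferences by recursing on the voters who remain unserved. For ranked ballots~\cite{ELS15,CLR25}, the equilibrium method of Nguyen and Song~\cite{NS25} and Song et al.~\cite{SNL25} yields $k\alpha_k\le4.911$; see the exposition in~\cite{CRW26}. Our Lemma~\ref{lem:select} follows this method and inherits its constant, adding costs and individual guarantees. These results rely on seats, or units of money, being interchangeable. Issues are not: two coalitions may need the same issues, in incompatible combinations. We overcome this by pricing every goal of a coalition so that any goals of total price at most one are compatible (Lemmas~\ref{lem:pack} and~\ref{lem:packq}). For identical goals, Lemma~\ref{lem:pack} is a product-measure form of Frankl's bound on families without large matchings~\cite{Fra87}. Its proof is inspired by bidding and random-turn games~\cite{LLP99,PSSW07}. Evaluating a coalition against the worst behavior of everyone else follows Aumann's $\alpha$-core~\cite{Aum61}.

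\section{Model}

For $k\in\mathbb N$, let $[k]=\{1,\dots,k\}$. For a finite set $T$ and $\delta\in(0,1]$, let $T_\delta$ be the random subset that contains each element independently with probability $\delta$.

\para{Public decision making.} There are players $N=[n]$ and issues $T=[m]$. Issue $t$ has a finite nonempty set of alternatives $A^t$, and an \emph{outcome} is an element of $\C=\prod_{t\in T}A^t$. Player $i$ has an arbitrary utility function $u_i:\C\to\mathbb R$. Only the order it induces will matter. A \emph{decision on} $R\subseteq T$ chooses an alternative for each issue in $R$, and a \emph{completion} of it is any outcome that agrees with it on $R$.

\para{Private goods division.} This is the special case in which each issue is a good and its alternatives are the possible recipients. A player may care about the entire allocation.

\subsection{Efficiency and Fairness}

\para{Efficiency.} An outcome is \emph{Pareto optimal} (PO) if no other outcome is weakly better for all players and strictly better for one.

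\para{Fairness.} Let $S\subseteq N$ be nonempty and $c\in\C$. A set $R\subseteq T$ is \emph{decisive for $S$ against $c$} if there is a decision on $R$ such that $u_i(c')>u_i(c)$ for every completion $c'$ and every $i\in S$. Define
\[
P_\delta(S,c)=\Pr[\,T_\delta\text{ is decisive for $S$ against $c$}\,].
\]
Note that the coalition chooses its decision after seeing which issues it controls.

\para{Quantile proportionality (QProp).} Outcome $c$ satisfies QProp if $P_\delta(\{i\},c)\le\delta n$ for all $i\in N$ and $\delta\in(0,1]$.

\para{Quantile core (QCore).} Outcome $c$ satisfies $\gamma$-QCore if $P_\delta(S,c)\le\gamma\,\delta n/|S|$ for all nonempty $S\subseteq N$ and $\delta\in(0,1]$.

\smallskip
A Pareto improvement can only shrink the collection of decisive sets, so it preserves both axioms. For private goods with monotone valuations, $\gamma$-QCore implies the following. If $S$ receives each good with probability $|S|/(2\gamma n)$, then at least half of the time it cannot divide what it receives so that all its members gain.

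\subsection{Examples}

The first example explains why the issues are drawn at random.

\begin{example}\label{ex:grid}
Two players divide goods arranged in a $K\times K$ grid, $K\ge2$. Player~1 has utility $1$ if she owns a full row, player~2 has utility $1$ if she owns a full column, and utilities are $0$ otherwise. Each can partition the goods into $K$ bundles of value $1$. Yet every allocation gives one of them utility $0$.
\end{example}

The second shows that QProp recovers proportionality when issues are additive and small.

\begin{example}
Let player $i$ have nonnegative additive utilities, let $u^t$ be her highest utility on issue $t$, and let $\mathrm{Prop}_i=\frac1n\sum_t u^t>0$. Suppose $u^t\le\varepsilon\,\mathrm{Prop}_i$ for all $t$. Take $\eta\in(\varepsilon^{1/3},1)$ and $\delta=(1-\eta)/n$. The sum $\sum_{t\in T_\delta}u^t$ has mean $(1-\eta)\mathrm{Prop}_i$ and variance at most $\varepsilon\,\mathrm{Prop}_i^2$. By Chebyshev's inequality, it exceeds $(1-2\eta)\mathrm{Prop}_i$ with probability greater than $1-\eta=\delta n$. Hence QProp implies $u_i(c)\ge(1-2\varepsilon^{1/3})\mathrm{Prop}_i$.
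\end{example}

The third shows that the bound $\delta n/|S|$ has the right form.

\begin{example}
There are $k\ge 2$ equal groups and $k-1$ issues, each to be decided in favor of one group. A player has utility $1$ if her group wins some issue, and $0$ otherwise. In any outcome some group $S$ wins nothing, and
\[
P_\delta(S,c)=1-(1-\delta)^{k-1}\ge(1-1/e)\min\{1,(k-1)\delta\}.
\]
Taking $k=n$ and $\delta\to0$ shows that $\delta n$ in QProp cannot be replaced by $\theta\delta n$ for any constant $\theta<1$.
\end{example}

\section{Satisfiability of the Axioms}\label{sec:main}

\begin{theorem}\label{thm:main}
Every public decision making problem has an outcome satisfying PO, QProp, and $4.911$-QCore.
\end{theorem}

The proof has two parts. We first attach prices to goals, so that compatibility reduces to a budget constraint. We then choose which goals to pay for.

\subsection{Pricing Control}

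A family $\F$ of subsets of $T$ is \emph{increasing} if it is closed under taking supersets. For a nonempty increasing family, let $\mu_\delta(\F)=\Pr[T_\delta\in\F]>0$, and define its \emph{price}
\[
\pi(\F)=\inf_{\delta\in(0,1]}\frac{\delta}{\mu_\delta(\F)}.
\]
Taking $\delta=1$ gives $\pi(\F)\le1$. If $\emptyset\in\F$, then $\pi(\F)=0$. Otherwise $\mu_\delta(\F)\le\delta|T|$, so $\pi(\F)>0$.

\begin{lemma}\label{lem:pack}
Let $\F_1,\dots,\F_r$ be nonempty increasing families of subsets of $T$ with $\sum_j\pi(\F_j)\le1$. Then there are pairwise disjoint sets $R_j\in\F_j$.
\end{lemma}

Before proving this, we bound the change in price when one issue is won or lost. For $t\in T$, define the following increasing families on $T\setminus\{t\}$:
\[
\F^{+t}=\{R: R\cup\{t\}\in\F\},\qquad \F^{-t}=\{R: R\in\F\}.
\]

\begin{lemma}\label{lem:step}
If $b=\pi(\F)\in(0,1)$, then for every $t\in T$ both families are nonempty, and
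\[
b\,\pi(\F^{+t})+(1-b)\,\pi(\F^{-t})\le b .
\]
\end{lemma}

\begin{proof}
Choose $\delta$ such that $a=\delta/h<1$, where $h=\mu_\delta(\F)$. Then $\delta\le a<1$. Let $x=\Pr[T_\delta\cup\{t\}\in\F]$ and $y=\Pr[T_\delta\setminus\{t\}\in\F]$. We have $h\le x\le1$ and $h=\delta x+(1-\delta)y$, so
\[
y=\frac{h(1-ax)}{1-\delta}>0 .
\]
Thus both families are nonempty, $\pi(\F^{+t})\le\delta/x$, and $\pi(\F^{-t})\le\delta/y=a(1-\delta)/(1-ax)$. It follows that
\[
a\,\pi(\F^{+t})+(1-a)\,\pi(\F^{-t})
\le a\left[\frac\delta x+\frac{(1-a)(1-\delta)}{1-ax}\right]
=a\left[1-\frac{(1-x)(ax-\delta)}{x(1-ax)}\right]\le a,
\]
where the last step uses $ax\ge ah=\delta$. Now choose $\delta$ so that $a$ tends to $b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
We use induction on $|T|$. A family that contains $\emptyset$ receives $\emptyset$ and is discarded; this settles the case $T=\emptyset$. If at most one family remains, it receives $T$. Otherwise, every remaining price $b_j=\pi(\F_j)$ lies in $(0,1)$.

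Fix an issue $t$. Award it to family $j$ with probability $b_j$, and to nobody with the remaining probability. Replace the winner's family by $\F_j^{+t}$, and every other family $\F_l$ by $\F_l^{-t}$. By Lemma~\ref{lem:step}, the expected total price does not increase. Hence some award leaves the total price at most $1$. Apply the induction hypothesis on $T\setminus\{t\}$, and add $t$ to the winner's set, if there is a winner.
\end{proof}

\subsection{Choosing What to Pay For}

A \emph{project problem} consists of the players $N$ and a finite set $\Q$ of projects. Project $p$ has a cost $w_p>0$ and gives player $i$ a level $\ell_i(p)\in\mathbb R\cup\{-\infty\}$. For $X\subseteq\Q$, let $w(X)=\sum_{p\in X}w_p$ and $v_i(X)=\max_{p\in X}\ell_i(p)$, with $v_i(\emptyset)=-\infty$. The total budget is $n$.

In the next lemma, player $i$ may also be given a fallback level $f_i$ at cost $1$; the set $Z$ consists of those who take it. Let
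\[
\beta=5/2,\qquad r=e^{-\beta/2},\qquad \gamma_0=\frac{\beta}{(1-r)^2}<4.911 .
\]

\begin{lemma}\label{lem:select}
For every project problem and all $f_1,\dots,f_n\in\mathbb R$, there are $X\subseteq\Q$ and $Z\subseteq N$ such that
\begin{enumerate}
\item[(a)] $w(X)+|Z|\le n$;
\item[(b)] $v_i(X)>f_i$ for every $i\notin Z$;
\item[(c)] for every $p\in\Q$, at most $\gamma_0w_p$ players $i$ have $\ell_i(p)>\max\{v_i(X),f_i\}$.
\end{enumerate}
\end{lemma}

We need a fractional equilibrium, a variant of those in~\cite{NS25,SNL25}. Let $\Q_i=\{p:\ell_i(p)>f_i\}$. Player $i$ lists $\Q_i$ in nonincreasing order of level, with ties broken arbitrarily. The proof of the following lemma is in the appendix.

\begin{lemma}\label{lem:eq}
For every $A\subseteq N$ and $\lambda>0$, there are numbers $x_p\ge0$ and $y_{ip}\in[0,1]$ for $i\in A$ and $p\in\Q$, with $y_{ip}=0$ when $p\notin\Q_i$, such that the following hold for $z_i=\sum_px_py_{ip}$.
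\begin{enumerate}
\item[(i)] If $y_{ip}>0$, then $y_{ip'}=1$ for every $p'$ that precedes $p$ in the list of $i$.
\item[(ii)] $z_i\le\beta$, and if $z_i<\beta$ then $y_{ip}=1$ for all $p\in\Q_i$.
\item[(iii)] $\sum_{i\in A}y_{ip}\le\lambda w_p$, with equality if $x_p>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
We prove a stronger claim by induction on $|A|$. For every $A\subseteq N$ and $\rho\ge1$, there are $X\subseteq\Q$ and $Z\subseteq A$ with $w(X)+|Z|\le\rho|A|$, such that (b) and (c) hold for the players in $A$ with $\gamma_0/\rho$ in place of $\gamma_0$. The lemma is the case $A=N$, $\rho=1$. The claim is trivial for $A=\emptyset$.

Let $A\ne\emptyset$. Apply Lemma~\ref{lem:eq} with
\[
\lambda=\frac{(1-r)\gamma_0}{\rho}=\frac{\beta}{(1-r)\rho}.
\]
Form $X_1$ by including each project $p$ independently with probability $1-e^{-x_p}\le x_p$. By (iii),
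\[
\mathbb E[w(X_1)]\le\sum_pw_px_p=\frac1\lambda\sum_{i\in A}z_i .
\]
Call $i\in A$ \emph{served} if $X_1$ contains some $p$ with $y_{ip}>0$. She is unserved with probability at most $e^{-z_i}$. Let $Z_1$ be the set of unserved players with $z_i<\beta$, and $A'$ the set of unserved players with $z_i=\beta$. Put $\rho'=\rho/r$, and consider
\[
\Psi=w(X_1)+|Z_1|+\rho'|A'| .
\]
We bound $\mathbb E[\Psi]$ one player at a time. A player with $z_i=\beta$ contributes at most
\[
\beta/\lambda+\rho'e^{-\beta}=(1-r)\rho+r\rho=\rho .
\]
Any other player contributes at most $z_i/\lambda+e^{-z_i}$. This expression is convex in $z_i$. It equals $1\le\rho$ at $0$, and $(1-r)\rho+r^2\le\rho$ at $\beta$. Hence $\mathbb E[\Psi]\le\rho|A|$, and we fix a realization with $\Psi\le\rho|A|$.

Because $\rho'>\rho$, this realization has $|A'|<|A|$. Let $X'$ and $Z'$ be given by the induction hypothesis for $A'$ and $\rho'$. Set $X=X_1\cup X'$ and $Z=Z_1\cup Z'$. Then $w(X)+|Z|\le\Psi\le\rho|A|$. A served player has a project of $\Q_i$ in $X_1$, so (b) holds.

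For (c), fix $p$, and suppose that $i\in A\setminus A'$ has $\ell_i(p)>\max\{v_i(X),f_i\}$. Then $p\in\Q_i$. If $i$ is served, $p$ precedes the project that serves her, so $y_{ip}=1$ by (i). If $i\in Z_1$, then $y_{ip}=1$ by (ii). By (iii), there are at most $\lambda w_p$ such players. By induction, there are at most $(\gamma_0/\rho')w_p$ such players in $A'$. The two bounds add up to $(\gamma_0/\rho)w_p$.
\end{proof}

\subsection{Combining the Two Parts}\label{sec:combine}

A \emph{goal} is a nonempty coalition $S$ together with a value $\ell_i\in u_i(\C)$ for each $i\in S$. Let $\F(S,\ell)$ be the family of sets $R$ that admit a decision all of whose completions give every $i\in S$ utility at least $\ell_i$. This family is increasing.

The \emph{associated project problem} has a project $p$ for each goal whose family $\F_p=\F(S,\ell)$ is nonempty and does not contain $\emptyset$. Its cost is $w_p=n\,\pi(\F_p)\in(0,n]$. Its level is $\ell_i$ for $i\in S$, and $-\infty$ for all other players. We use two facts.

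\para{Fact 1.} \emph{If some goals have nonempty families of total price at most $1$, then one outcome meets them all.} Indeed, Lemma~\ref{lem:pack} gives them disjoint sets of issues. Make each goal's decision on its own set, and decide the remaining issues arbitrarily.

\para{Fact 2.} \emph{If $P_\delta(S,c)>0$, then there is a project $p$ with coalition $S$ such that $\ell_i(p)>u_i(c)$ for all $i\in S$, and $P_\delta(S,c)\le\delta n/w_p$.} Indeed, let $\ell_i$ be the smallest value of $u_i$ above $u_i(c)$, which exists because some set is decisive. Then $\F(S,\ell)$ is exactly the family of decisive sets. It does not contain $\emptyset$, because $c$ is a completion of the empty decision. The inequality is the definition of the price.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_i$ be the largest value in $u_i(\C)$ with $\pi(\F(\{i\},f_i))\le1/n$. It exists because the smallest value has price $0$. Apply Lemma~\ref{lem:select} to the associated project problem. By (a), the goals in $X$ and the goals $(\{i\},f_i)$ for $i\in Z$ have total price at most $1$. By Fact~1 and (b), there is an outcome $c$ with
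\[
u_i(c)\ge\max\{v_i(X),f_i\}\quad\text{for all }i\in N.
\]
After Pareto improvements, we may assume that $c$ is PO.

Suppose $P_\delta(S,c)>0$, and let $p$ be the project from Fact~2. Every member of $S$ is counted in (c), so $|S|\le\gamma_0w_p$. Therefore $P_\delta(S,c)\le\gamma_0\,\delta n/|S|$. If $S=\{i\}$, then $\ell_i(p)>f_i$, and the choice of $f_i$ gives $w_p>1$. Therefore $P_\delta(\{i\},c)\le\delta n$.
\end{proof}

\section{The Optimal Approximation Factor}

An \emph{election} consists of finitely many voters with strict rankings over finitely many candidates. For a set $W$ of candidates, let $\phi(W)$ be the largest fraction of voters who prefer one common candidate to every member of $W$. Define $\alpha_k$ as the supremum, over all elections, of $\min_{|W|\le k}\phi(W)$. Long Condorcet cycles show that $\alpha_1=1$.

\begin{theorem}\label{thm:optimal}
The limit $\gamma^*=\lim_{k\to\infty}k\alpha_k$ exists and lies in $[2,4.911]$. For every $\gamma>\gamma^*$, every public decision making problem has an outcome satisfying PO and $\gamma$-QCore. For every $\gamma<\gamma^*$, some problem has no outcome satisfying $\gamma$-QCore.
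\end{theorem}

Call a set of projects $X$ \emph{$\gamma$-stable} if $w(X)\le n$ and, for each project $p$, at most $\gamma w_p$ players have $\ell_i(p)>v_i(X)$. We first show that unequal costs can be simulated by an election.

\begin{lemma}\label{lem:districts}
If a project problem with all costs in $(0,n]$ has no $\gamma$-stable set, where $\gamma>0$, then $\liminf_k k\alpha_k\ge\gamma$.
\end{lemma}

\begin{proof}
Let $K=\lceil\sum_p n/w_p\rceil$. Fix positive integers $k$ and $g$, and let $g_p=\lfloor gn/w_p\rfloor$. Create $(k+K)g$ districts, each containing one copy of every player. A candidate is a pair $(p,D)$, where $D$ is a set of $g_p$ districts. A copy of player $i$ gives this candidate the score $\ell_i(p)$ if her district is in $D$, and $-\infty$ otherwise. She ranks candidates by score, breaking ties arbitrarily.

Let $W$ contain at most $k$ candidates. For a district $j$, let $X_j$ be the set of projects $p$ such that $j\in D$ for some $(p,D)\in W$. Then $\sum_jw(X_j)\le kgn$, so at least $Kg$ districts have $w(X_j)\le n$. In each of these, $X_j$ is not $\gamma$-stable. That is, for some project $p$, more than $\gamma w_p$ players have $\ell_i(p)>v_i(X_j)$.

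Since $Kg\ge\sum_pg_p$, some project $p$ plays this role in at least $g_p$ districts. Let $D$ consist of $g_p$ of them. More than $g_p\gamma w_p\ge\gamma(g-1)n$ voters prefer $(p,D)$ to every member of $W$. There are $(k+K)gn$ voters in total. Letting $g\to\infty$ gives $\alpha_k\ge\gamma/(k+K)$, and $K$ does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $L=\liminf_kk\alpha_k$ and $U=\sup_k(k+1)\alpha_k$. Then $L\le\limsup_k k\alpha_k\le U$ and $U\ge2\alpha_1=2$.

First, let $\gamma>L$. By Lemma~\ref{lem:districts}, the project problem associated with any instance has a $\gamma$-stable set $X$. By Fact~1, some outcome $c$, which we may take to be PO, has $u_i(c)\ge v_i(X)$ for all $i$. If $P_\delta(S,c)>0$, the project from Fact~2 has $|S|\le\gamma w_p$. Hence $c$ satisfies $\gamma$-QCore.

Next, let $0<\gamma<U$. There are $k$ and an election such that $\phi_0=\min_{|W|\le k}\phi(W)>\gamma/(k+1)$. Choose $\delta<1$ with $1/(k+1)<\delta<\phi_0/\gamma$. Let the voters be the players, and create $m$ issues, each having the candidates as its alternatives. A candidate is \emph{elected} if she is chosen on more than $m/(k+1)$ issues, so at most $k$ are elected. A player ranks outcomes by her favorite elected candidate, and ranks last the outcomes that elect nobody.

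For every outcome $c$, there are a candidate $a$ and a coalition $S$ with $|S|\ge\phi_0n$ whose members prefer $a$ to all elected candidates. Any set of more than $m/(k+1)$ issues is decisive for $S$, which can choose $a$ on all of them. Thus $P_\delta(S,c)\ge\Pr[|T_\delta|>m/(k+1)]$, which tends to $1$ as $m\to\infty$. On the other hand, $\gamma\delta n/|S|\le\gamma\delta/\phi_0<1$. For large $m$, no outcome satisfies $\gamma$-QCore.

The two statements together force $U\le L$, so the limit exists and equals both. Theorem~\ref{thm:main} gives $U\le4.911$.
\end{proof}

\section{Feasibility Constraints}

Issues may also depend on each other because not all combinations are feasible. Let $E$ be a finite ground set carrying $q$ matroids. A set is \emph{feasible} if it is independent in all of them, and the outcomes are the maximal feasible sets. Preferences over outcomes are again arbitrary. For instance, $q=2$ covers bipartite matchings.

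A coalition now proposes a feasible set $d$ and controls the random subset $d_\delta$. A set $R\subseteq d$ is \emph{decisive for $S$ against $c$} if all members of $S$ strictly prefer every outcome containing $R$ to $c$. When $q=1$ we give the coalition more power: $R$ is decisive if \emph{some independent subset of its span} has this property. Let
\[
P_\delta(S,c)=\max_{d\text{ feasible}}\Pr[\,d_\delta\text{ is decisive for $S$ against $c$}\,].
\]
For the partition matroid that allows one alternative per issue, this is the definition in Section~2. Put $\kappa=1$ if $q=1$, and $\kappa=4q/3$ otherwise.

\begin{theorem}\label{thm:constraints}
Under $q$ matroid constraints, some PO outcome $c$ satisfies
\[
P_\delta(\{i\},c)\le\kappa\,\delta n\qquad\text{and}\qquad P_\delta(S,c)\le4.911\,\kappa\,\delta n/|S|
\]
for all $i$, $S$, and $\delta$. For every $q$ and every $\gamma<q/2$, some instance has no outcome satisfying $\gamma$-QCore.
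\end{theorem}

We need a version of Lemma~\ref{lem:pack} in which each family has its own ground set.

\begin{lemma}\label{lem:packq}
Let $d_1,\dots,d_r$ be feasible, and let $\F_j$ be a nonempty increasing family of subsets of $d_j$. If $\sum_j\kappa\pi(\F_j)\le1$, then there are pairwise disjoint sets $R_j\in\F_j$ whose union is feasible.
\end{lemma}

Granting an element to one family may now cost each other family up to $q$ elements. For a family $\F$ on $d$ and $D\subseteq d$, let $\F^{-D}$ be the family on $d\setminus D$ consisting of the members of $\F$ that avoid $D$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:stepq}
Suppose $b=\kappa\pi(\F)\in(0,1)$, and let $g(e)=b-\kappa\pi(\F^{+e})\ge0$ for $e\in d$. If $D\subseteq d$ and $|D|\le q$, then $\F^{-D}$ is nonempty and
\[
\kappa\pi(\F^{-D})-b\le\frac{b}{q(1-b)}\sum_{e\in D}g(e).
\]
\end{lemma}

We also use Brualdi's exchange theorem~\cite{Bru69}: for any two bases $B,B'$ of a matroid, there is a bijection $\varphi:B\to B'$ such that $B'-\varphi(e)+e$ is a basis for every $e\in B$. Necessarily $\varphi(e)=e$ when $e\in B\cap B'$.

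\begin{proof}[Proof of Lemma~\ref{lem:packq}]
We use induction on $\sum_j|d_j|$, over all systems of $q$ matroids. Families containing $\emptyset$ receive $\emptyset$ and are discarded. If at most one family remains, it receives its whole ground set. Otherwise, every $b_j=\kappa\pi(\F_j)$ lies in $(0,1)$.

Fix $j\ne l$. In each matroid, extend $d_j$ and $d_l$ to bases, and take Brualdi's bijection from the first to the second. For $e\in d_j$, let $D_l(j,e)$ consist of those of the $q$ images of $e$ that lie in $d_l$. Then:
\begin{itemize}
\item $|D_l(j,e)|\le q$;
\item each element of $d_l$ lies in $D_l(j,e)$ for at most $q$ elements $e\in d_j$;
\item $d_l\setminus D_l(j,e)$ does not contain $e$, and remains feasible when $e$ is added to it.
\end{itemize}

A \emph{move} is a pair $(j,e)$ with $e\in d_j$. It contracts $e$ in every matroid, replaces $\F_j$ by $\F_j^{+e}$, and replaces each other $\F_l$ by $\F_l^{-D_l(j,e)}$. The new ground sets are feasible for the contracted matroids. Let $\Delta_l(j,e)$ be the resulting change in $b_l$, and let $G_l=\sum_{e\in d_l}(b_l-\kappa\pi(\F_l^{+e}))\ge0$. By Lemma~\ref{lem:stepq} and the first two properties above,
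\[
\sum_{(j,e)}b_j\,\Delta_l(j,e)\le-b_lG_l+\sum_{j\ne l}b_j\cdot\frac{b_l}{q(1-b_l)}\cdot qG_l\le0,
\]
where the last step uses $\sum_{j\ne l}b_j\le1-b_l$. Summing over $l$, some move $(j,e)$ does not increase $\sum_lb_l$. Make this move, apply the induction hypothesis, and add $e$ to $R_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constraints}]
We repeat Section~\ref{sec:combine}. A goal is now a triple $(S,\ell,d)$ with $d$ feasible. Its family consists of the sets $R\subseteq d$ such that every outcome containing $R$ gives each $i\in S$ at least $\ell_i$. When $q=1$, it suffices that some independent subset of the span of $R$ have this property. Projects are the goals whose family is nonempty and does not contain $\emptyset$, and they cost $w_p=\kappa n\,\pi(\F_p)$. Let $f_i$ be the largest value of $u_i$ for which some goal $(\{i\},f_i,d)$ has a nonempty family of price at most $1/(\kappa n)$.

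Apply Lemma~\ref{lem:select}, and then Lemma~\ref{lem:packq} to the chosen projects and fallback goals. This gives disjoint sets $R_j$ with a feasible union. If $q\ge2$, any outcome containing the union meets all these goals. If $q=1$, extend the independent set that witnesses goal $j$ to a basis $B_j$ of the span of $R_j$. The set $\bigcup_jB_j$ has at most $\sum_j|R_j|$ elements, and it spans $\bigcup_jR_j$, which has that rank. It is therefore independent, and any outcome containing it meets all the goals. In both cases we obtain an outcome $c$, which we may take to be PO, with $u_i(c)\ge\max\{v_i(X),f_i\}$ for all $i$.

If $P_\delta(S,c)>0$, take $d$ attaining the maximum. As in Fact~2, we get a project $p$ with $\ell_i(p)>u_i(c)$ for all $i\in S$, and $P_\delta(S,c)\le\kappa\delta n/w_p$. As before, $|S|\le\gamma_0w_p$, and $w_p>1$ if $|S|=1$. This proves both upper bounds.

For the lower bound, let $E$ be the vertex set of the complete bipartite graph $K_{q,q}$. Split its edges into $q$ perfect matchings. Each matching defines a partition matroid that allows at most one endpoint of each of its edges. The only outcomes are the two sides of the graph. Let two players prefer opposite sides. The loser proposes her side, of which every nonempty subset is decisive. Thus $\gamma$-QCore requires $1-(1-\delta)^q\le2\gamma\delta$, and letting $\delta\to0$ gives $\gamma\ge q/2$.
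\end{proof}

\section{Discussion}

Conitzer et al.~\cite{CFS17} proposed public decision making as a meeting point of fair division and voting. Theorem~\ref{thm:optimal} gives this a precise form. Once shares are measured in random control, the best factor for coalitions in the most general problem is the same as in a committee election.

Several questions remain. The first is the value of $\gamma^*$, and whether that factor is compatible with exact QProp, as $4.911$ is. The second is computational. Our results are existential, and the associated project problem is exponentially large. It would be useful to find succinct classes of dependent preferences for which the outcome can be computed efficiently.

Finally, our coalitions form before the issues are drawn, and all their members must gain at once. For this reason, the quantile core complements the utility-based guarantees for additive players~\cite{CFS17,FMS18} and does not replace them. We do not know how much must be lost if a coalition may recruit its members after seeing which issues it controls.

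\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:eq}}

Choose $M>0$ with $\lambda w_pM>\beta|A|$ for all $p$. Give each $i\in A$ a variable $s_i\in[0,|\Q_i|]$. If $p$ is the $j$th project in her list, set
\[
y_{ip}=\min\{1,\max\{0,s_i-j+1\}\},
\]
and set $y_{ip}=0$ if $p\notin\Q_i$. Property (i) then holds for every value of $s_i$. On the box $[0,M]^{\Q}\times\prod_{i\in A}[0,|\Q_i|]$, consider the map
\[
x_p\mapsto x_p+\sum_{i\in A}y_{ip}-\lambda w_p,\qquad s_i\mapsto s_i+\beta-z_i,
\]
with each coordinate truncated to its interval. The map is continuous, so it has a fixed point by Brouwer's theorem.

At a fixed point, $z_i>\beta$ would force $s_i=0$ and hence $z_i=0$, a contradiction. Also, $z_i<\beta$ forces $s_i=|\Q_i|$. This proves (ii).

If $x_p>0$, then $\sum_iy_{ip}\ge\lambda w_p$, and so $\lambda w_px_p\le\sum_iz_i\le\beta|A|$. Therefore $x_p<M$ for every $p$, which forces $\sum_iy_{ip}\le\lambda w_p$. This proves (iii). \qed

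\section{Proof of Lemma~\ref{lem:stepq}}

We have $g(e)\ge0$ because $\mu_\delta(\F^{+e})\ge\mu_\delta(\F)$ for every $\delta$. For $q=1$, the claim is trivial if $D=\emptyset$, and is a rearrangement of Lemma~\ref{lem:step} otherwise.

Let $q\ge2$, so that $q/\kappa=3/4$. Choose $\delta$ such that $a=\kappa\delta/h<1$, where $h=\mu_\delta(\F)$. Then $q\delta=\frac34ah$. Let
\[
I_e=\Pr[\,d_\delta\cup\{e\}\in\F\text{ and }d_\delta\setminus\{e\}\notin\F\,].
\]
Since $\mu_\delta(\F^{+e})=h+(1-\delta)I_e\le1$, we have
\begin{equation}\label{eq:gain}
a-\kappa\pi(\F^{+e})\ge a-\frac{ah}{h+(1-\delta)I_e}\ge a(1-\delta)I_e .
\end{equation}

Let $h^-=\Pr[d_\delta\setminus D\in\F]=\mu_\delta(\F^{-D})$. Then $h^-\ge h-q\delta=h(1-\frac34a)>0$, so $\F^{-D}$ is nonempty.

Now delete the elements of $D$ one at a time. Deleting $e$ lowers the probability by $\delta$ times the probability of the event defining $I_e$, conditioned on the absence of the elements deleted earlier. The conditioning event has probability at least $(1-\delta)^{q-1}$. Hence
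\[
h-h^-\le\delta(1-\delta)^{1-q}\sum_{e\in D}I_e .
\]
Using $\delta/h=3a/(4q)$, the bound $(1-\delta)^q\ge1-\frac34a$, and Equation~\eqref{eq:gain}, we obtain
\[
\kappa\pi(\F^{-D})-a\le\frac{a(h-h^-)}{h^-}
\le\frac{3a}{4q}\cdot\frac{\sum_{e\in D}a(1-\delta)I_e}{(1-\delta)^q\,(1-\frac34a)}
\le\frac{3a}{4q\,(1-\frac34a)^2}\sum_{e\in D}\bigl(a-\kappa\pi(\F^{+e})\bigr).
\]
Finally, $(1-\frac34a)^2-\frac34(1-a)=(\frac12-\frac34a)^2\ge0$, so the coefficient of the last sum is at most $a/(q(1-a))$. Choosing $\delta$ so that $a$ tends to $b$ completes the proof. \qed

\end{document}
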